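\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Roman{thmI}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\et}{\textup{\'et}}
\newcommand{\sX}{\mathcal X}
\newcommand{\sG}{\mathcal G}
\newcommand{\sT}{\mathcal T}
\newcommand{\Dc}{D_{\mathrm{cons}}}
\newcommand{\hP}{\widehat\Pi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
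\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\DM}{DM}

\begin{document}
\title{Drinfeld's Lemma for \'Etale Topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulo partial Frobenius maps, the \'etale fundamental group commutes with products over a finite field. We prove this for the \'etale $\infty$-topos itself: constructible sheaves of spaces with partial Frobenius actions on a product of schemes or algebraic stacks are exactly the constructible sheaves on the product of the \'etale topoi. No prime is excluded. We obtain Drinfeld's lemma for the profinite homotopy types of stacks, and a categorical K\"unneth formula over every finite ring, which answers a question of Hemo, Richarz and Scholbach. We also show that Weil motives split up to $\ell$-adic equivalence.
\end{abstract}
\maketitle

\section{Introduction}

Drinfeld's lemma is a device for separating variables. It turns an object living on a product $X_1\times X_2$ into objects living on the factors. In topology no device is needed: for locally compact Hausdorff spaces, the topos of the product is the product of the topoi. For schemes over $\F_q$, however, the morphism
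\[
(X_1\times_{\F_q}X_2)_\et\longrightarrow X_{1,\et}\times X_{2,\et}
\]
fails to be an equivalence in three ways. The Galois group of $\F_q$ occurs once on the left and twice on the right. The diagonal of a curve is not a finite union of products. Finally, there are wild covers, such as $t^p-t=x_1x_2$ over $\mathbb A^1\times\mathbb A^1$, which cannot be built from covers of the factors.

For finite \'etale covers, Drinfeld found the remedy. Let $X=X_1\times\dots\times X_n$, and let $\phi_i$ be the partial Frobenius map of the $i$-th factor. Write $\pi_1^\et(X/\Phi)$ for the group classifying finite \'etale covers with commuting actions of the $\phi_i$ whose product is the Frobenius.

\begin{thm}[Drinfeld's lemma for fundamental groups]\label{classical}
If the $X_i$ are connected, quasi-compact and quasi-separated (qcqs) $\F_q$-schemes, then $\pi_1^\et(X/\Phi)\to\prod_i\pi_1^\et(X_i)$ is an isomorphism.
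\end{thm}

See \cite[Theorem 2.1]{Dri80}, \cite[Theorem 8.1.4]{Lau04}, \cite[Theorem 4.2.12]{Ked17} and \cite[Theorem 16.2.4]{SW20}. Zhang \cite{Zha24} extended the theorem to algebraic stacks, allowing one factor not to be qcqs. Versions for $F$-isocrystals are due to Kedlaya and Xu \cite{Ked22,KX22}. The closest earlier work is that of Hemo, Richarz and Scholbach \cite{HRS}. They proved a derived form of the lemma for constructible complexes with $\ell$-adic or prime-to-$p$ torsion coefficients, and for lisse complexes with $p$-torsion coefficients. They ask about constructible complexes with $p$-torsion coefficients, and they propose to look for a motivic version.

We show that the partial Frobenius maps remove all three defects, in every homotopical degree. Let $\Cons(X/\Phi)$ be the $\infty$-category of constructible sheaves of spaces on $X$ with partial Frobenius actions. It contains the finite \'etale covers above, as well as constructible sheaves of sets, non-abelian gerbes and higher stacks.

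\begin{thmI}[cf.~\S\ref{sec:main}]\label{main}
Let $X_1,\dots,X_n$ be qcqs $\F_q$-schemes, with product $X$. Pullback is an equivalence
\[
\Cons(X_{1,\et}\times\dots\times X_{n,\et})\xrightarrow{\ \simeq\ }\Cons(X/\Phi).
\]
The same holds for arbitrary algebraic stacks over $\F_q$, with both sides defined by descent from affine schemes.
\end{thmI}

Thus, as far as constructible sheaves can tell, the quotient $X/\Phi$ \emph{is} the product of the \'etale topoi. The locally constant part and the abelian part of the proof give the next two results. We write $\hP$ for the profinite \'etale homotopy type.

\begin{thmI}\label{homotopy}
Let $\sX_1,\dots,\sX_n$ be qcqs algebraic stacks over $\F_q$, with product $\sX$. Then $\hP(\sX/\Phi)\to\hP(\sX_1)\times\dots\times\hP(\sX_n)$ is an equivalence. In particular, Drinfeld's lemma holds for all profinite homotopy groups.
\end{thmI}

\begin{thmI}\label{derived}
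Let $X_1,\dots,X_n$ be of finite type over $\F_q$, and let $\Lambda$ be any finite commutative ring. The exterior product is an equivalence
\[
\Dc(X_1,\Lambda)\otimes_{\mathrm{Perf}_\Lambda}\dots\otimes_{\mathrm{Perf}_\Lambda}\Dc(X_n,\Lambda)\xrightarrow{\ \simeq\ }\Dc(X/\Phi,\Lambda).
\]
\end{thmI}

Weil descent is effective for finite $\Lambda$, so these are the categories of constructible Weil sheaves of \cite{HRS}. The case $\Lambda=\Z/p^m$ answers their question.

For motives our result is partial. Richarz and Scholbach \cite{RS24} proved a rigidity statement for partial Frobenius on motivic cohomology in weights at most $1$. We treat all Weil motives, but only up to realization. Call a motive \emph{split} if it lies in the localizing subcategory generated by exterior products.

\begin{thmI}[cf.~\S\ref{sec:motives}]\label{motives}
Let $M$ be a constructible rational Weil motive on a product of separated $\F_q$-schemes of finite type. The universal map $M^{\mathrm{spl}}\to M$ from a split motive is an isomorphism in $\ell$-adic realization for every $\ell\ne p$.
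\end{thmI}

So $M$ itself is split if one realization is conservative on ind-constructible motives. We do not prove this conservativity.

Theorem \ref{main} reduces to a computation of sections when the factors are strictly henselian (Theorem \ref{local}). Sheaves of sets and of abelian groups are handled by embedding them into direct images of constant sheaves. As in the non-abelian base change theorems of Giraud \cite{Gir71} and Haine--Holzschuh--Wolf \cite{HHW}, a Postnikov induction then leaves only gerbes. These are the main difficulty. A constructible gerbe is glued from torsors which exist only on henselian neighbourhoods of the boundary of a stratum. Such torsors may be wildly ramified, and Theorem \ref{classical} says nothing about them. The key step, Proposition \ref{permanence}, shows that their ramification does not vary with the other factors. To prove it, we compare two members of a family of torsors. They are isomorphic along the graphs of the powers of Frobenius, and these graphs are dense.

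\bigskip
\noindent\textbf{Notation and conventions}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Unlabelled products of schemes are over $\F_q$. We write $p$ for the characteristic, $\F$ for an algebraic closure of $\F_q$, and $X=\prod X_i$. A \emph{product of maps} is a morphism $f=\prod f_i\colon X'=\prod X_i'\to X$.
\item Sheaves are \'etale sheaves of spaces unless stated otherwise. Universal homeomorphisms induce equivalences of \'etale topoi, and the absolute Frobenius induces the identity. So the group $G_0=\Z^{n-1}$ generated by $\phi_1,\dots,\phi_{n-1}$ acts on $X_\et$, and $\phi_n$ acts as the inverse of their product. One may pass to perfections, where the $\phi_i$ are automorphisms. The $G_0$-equivariant sheaves, or \emph{$\Phi$-sheaves}, form an $\infty$-topos $X/\Phi$, and $\Gamma(X/\Phi,F)=F(X)^{hG_0}$. Constant $\Phi$-sheaves carry the trivial action.
\item A space is \emph{$\pi$-finite} if it is truncated and has finite $\pi_0$ and finite homotopy groups. A sheaf on a qcqs scheme is \emph{constructible} if it is locally constant with $\pi$-finite values along a finite stratification by constructible locally closed subsets. A $\Phi$-sheaf is constructible if its underlying sheaf is. A \emph{gerbe} is a $1$-truncated sheaf with nonempty connected stalks.
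\item We use the standard properties of constructible sheaves \cite[Appendix A]{SAG}, \cite{BGH}. In particular, $\Cons$ takes cofiltered limits of qcqs schemes with affine transition maps to filtered colimits, and so do sections of truncated sheaves. Since $BG_0$ is a finite complex, the same is true for $\Phi$-sheaves. We call this \emph{spreading out}.
\item The factors are \emph{strictly local} if each $X_i$ is the spectrum of a strictly henselian local ring. In that case $z$ denotes a geometric point of $X$ lying over the closed points of all the $X_i$.
\end{enumerate}

\section{Subsets stable under partial Frobenius maps}

The following lemma is well known; compare \cite[\S8]{Lau04} and \cite{HRS}. We include the short proof.

\begin{lem}\label{closed}\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item Let $Y$ be an $\F_q$-scheme and $k\supseteq\F_q$ an algebraically closed field, with Frobenius $\phi_k$. Every $\phi_k$-stable closed subset of $Y_k$ is the preimage of a closed subset of $Y$.
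\item If a $G_0$-stable closed subset $Z\subseteq X$ contains a point with images $x_i\in X_i$, then it contains $\prod\overline{\{x_i\}}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume $Y=\Spec R$. Let $I\subseteq R\otimes k$ be the radical ideal of the subset, and fix an $\F_q$-basis of $R$. As a $k$-vector space, $I$ is spanned by its nonzero elements $v$ of minimal support having one coordinate equal to $1$. For such a $v$, the element $v-\phi_k(v)\in I$ has smaller support, so it vanishes. Thus $v\in R$.

(2) If all $X_i$ are spectra of algebraically closed fields, then $Z=X$ by (1) and induction on $n$. In general, apply this to algebraic closures $k_i$ of the fields $\kappa(x_i)$. By flatness, the image of $\prod\Spec k_i$ is dense in $\prod\overline{\{x_i\}}$.
\end{proof}

\begin{cor}\label{open}
If the factors are strictly local, the only $G_0$-stable open subset of $X$ containing $z$ is $X$.
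\end{cor}
\begin{proof}
By Lemma \ref{closed}, a nonempty complement would contain $z$.
\end{proof}

\section{Locally constant sheaves}

\begin{prop}\label{constant}
Suppose that the factors are strictly local. For every $\pi$-finite space $K$, the map $K\to\Gamma(X/\Phi,K)$ is an equivalence. For every finite abelian group $C$, we have $R\Gamma(X/\Phi,C)=C$.
\end{prop}
\begin{proof}
Write $X_i=\Spec A_i$. We begin with the second assertion. By d\'evissage it suffices to treat $C=\F_\ell$ for $\ell\neq p$, and $C=\F_q$.

\textbf{Step 1, $C=\F_\ell$.} Choose embeddings $\F\subseteq A_i$. They give a map $X\to T=\Spec\F^{\otimes n}$. The space $|T|$ is a torsor under $\widehat\Z^{n-1}$, on which $G_0$ acts by translations. Each fibre of $X\to T$ is a product over $\F$ of strictly local schemes. It is therefore acyclic, by the K\"unneth formula \cite[Th.\ finitude, 1.11]{SGA45} and passage to the limit. Hence $R\Gamma(X,\F_\ell)$ is the module of locally constant functions on $|T|$. By Shapiro's lemma, its $G_0$-cohomology is $\varinjlim_m R\Gamma(mG_0,\F_\ell)=\F_\ell$.

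\textbf{Step 2, $C=\F_q$.} Here we use Artin--Schreier theory, as \cite{HRS} does for lisse sheaves. We may assume that the $A_i$ are perfect. Put $A=\bigotimes A_i$. Then $R\Gamma(X,\F_q)$ is the fibre of $\phi_1\cdots\phi_n-1$ on $A$. So $R\Gamma(X/\Phi,\F_q)$ is the cohomology of the group $\Z^n=\langle\phi_1,\dots,\phi_n\rangle$ with values in $A$. This is the tensor product over $\F_q$ of the complexes $\phi_i-1\colon A_i\to A_i$. Each of them is quasi-isomorphic to $\F_q$.

\textbf{Step 3, the first assertion.} For $1$-truncated $K$ it is Theorem \ref{classical}. Let $K$ be $m$-truncated with $m\geq2$. By induction, every section of $\tau_{\le m-1}K$ is constant. The fibre of $K\to\tau_{\le m-1}K$ over it is a constant sheaf $K(C,m)$. By Steps 1 and 2, the space of sections of this fibre is $K(C,m)$.
\end{proof}

\begin{lem}\label{strata}
Let the $X_i$ be of finite type, and let $F\in\Cons(X/\Phi)$. Then $X$ is covered by finitely many products $S=\prod S_i$ with the following properties. Each $S_i\subseteq X_i$ is locally closed, smooth and integral. There are connected finite \'etale covers $S_i'\to S_i$ such that the pullback of $F$ to $S'=\prod S_i'$ is a constant $\Phi$-sheaf.
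\end{lem}
\begin{proof}
Take points $x_i\in X_i$ and separable closures $k_i$ of their residue fields. Put $Y=\prod\Spec k_i$, and let $K$ be the stalk of $F$ at a generic point of $Y$. The locus in $Y$ where $F$ is locally constant with value $K$ is open, nonempty and stable. By Corollary \ref{open} it is all of $Y$. So $F|_Y$ is classified by a point of $\Gamma(Y/\Phi,B\Aut K)$. This space is connected by Proposition \ref{constant}, so $F|_Y$ is constant.

Spreading out gives $S_i'\to S_i$ with $S_i$ open and dense in $\overline{\{x_i\}}$. Finitely many of the products $\prod S_i$ cover, because $\prod|X_i|$ is compact for the product of the constructible topologies.
\end{proof}

\section{Sheaves of sets and of abelian groups}

\begin{defn}
Suppose that the factors are strictly local. A $\Phi$-sheaf $F$ is \emph{good} if $\Gamma(X/\Phi,F)\to F_z$ is an equivalence for every choice of $z$. A $\Phi$-sheaf of abelian groups is \emph{cohomologically good} if $R\Gamma(X/\Phi,F)\to F_z$ is an isomorphism for every $z$.
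\end{defn}

\begin{lem}\label{push}
Suppose that the factors are strictly local. Let $f\colon X'\to X$ be a product of finitely presented maps $f_i$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If the $f_i$ are finite and $C$ is a finite set, then $f_*C$ is good. If $C$ is an abelian group, then $f_*C$ is cohomologically good.
\item If the $f_i$ are proper and $G$ is a finite group, then $f_*BG$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The scheme $X'$ is a finite disjoint union of products with strictly local factors. Each of them has exactly one geometric point over $z$. Since $f_*$ is exact on abelian sheaves, Proposition \ref{constant} gives the result.

(2) We may assume that each $X_i'$ is connected. Its geometric closed fibre $Y_i$ is then connected, and $\pi_1^\et(Y_i)=\pi_1^\et(X_i')$ by \cite[XII, 5.9]{SGA4} and \cite[X, 1.8]{SGA1}. By proper base change, $(f_*BG)_z$ is the groupoid of $G$-torsors on $X'_z$. This fibre is the product of the $Y_i$ over the field of $z$, so its fundamental group is $\prod\pi_1^\et(Y_i)$ by \cite[X, 1.7]{SGA1}. On the other hand, $\pi_1^\et(X'/\Phi)=\prod\pi_1^\et(X_i')$ by Theorem \ref{classical}. Both identifications are induced by the projections. Hence $\pi_1^\et(X'_z)\to\pi_1^\et(X'/\Phi)$ is an isomorphism.
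\end{proof}

The next lemma is an equivariant form of \cite[IX, 2.14]{SGA4}.

\begin{lem}\label{embed}
Let the $X_i$ be qcqs. Every constructible $\Phi$-sheaf $F$ of sets (resp.\ abelian groups) embeds into a finite product of $\Phi$-sheaves $f_*C$. Here $f$ is a product of finite, finitely presented maps, and $C$ is a finite set (resp.\ abelian group).
\end{lem}
\begin{proof}
Finite direct images commute with base change, so we may assume that the $X_i$ are of finite type. Consider one of the products $S'\to S$ of Lemma \ref{strata}, with $F|_{S'}\cong C$. In the abelian case the group law on $C$ is constant, since $S'/\Phi$ is connected by Lemma \ref{closed}.

Let $X_i'$ be the normalization of $\overline{S_i}$ in $S_i'$, and let $f\colon X'\to X$ be the product. The scheme $X'$ is normal because $\F_q$ is perfect, and $j\colon S'\to X'$ is a dense open immersion. Thus $j_*C=C$. We get a map $f^*F\to C$, whose adjoint $F\to f_*C$ is injective on stalks over $S$. Take the product of these maps over all $S$.
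\end{proof}

\begin{prop}\label{sets}
Suppose that the factors are strictly local. Constructible $\Phi$-sheaves of sets are good. Constructible $\Phi$-sheaves of abelian groups are cohomologically good.
\end{prop}
\begin{proof}
Let $F$ be a sheaf of sets. By Lemmas \ref{embed} and \ref{push}, it embeds into a good sheaf of sets $F'$. So $\Gamma(X/\Phi,F)\to F_z$ is injective. An element of $F_z$ extends to a section $t\in\Gamma(X/\Phi,F')$. The locus where $t$ lies in $F$ is open, stable and contains $z$. It is all of $X$ by Corollary \ref{open}.

In the abelian case, iterating Lemma \ref{embed} gives a right resolution of $F$ by cohomologically good sheaves. Hence $F$ is cohomologically good.
\end{proof}

\section{The permanence of ramification}

Let $Y$ be a normal Noetherian scheme and $j\colon U\to Y$ a dense open immersion. Let $\sG$ be a gerbe on $Y$, and $e\colon\sG|_U\to BG$ a morphism, where $G$ is a finite group. By normality, $BG\to j_*BG$ is fully faithful. So there is a largest open subset $W(e)\supseteq U$ over which the adjoint $\sG\to j_*BG$ factors through $BG$, and this factorization is unique. If $W(e)=Y$, we say that $e$ \emph{extends} to $Y$.

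Let $y$ be a geometric point of $Y$, with strict localization $Y_{(y)}$. All objects $g\in\sG(Y_{(y)})$ are isomorphic, and
\begin{equation}\label{criterion}
y\in W(e)\iff\text{the $G$-torsor $e(g)$ on $U\times_YY_{(y)}$ is trivial.}
\end{equation}
If the data are equivariant, then $W(e)$ is stable, and by uniqueness the extension to $W(e)$ is equivariant.

The following result plays the role that the permanence of $\pi_1^\et$ plays in \cite{Zha24}. It is a local form of Drinfeld's lemma. For a related statement about iterated Laurent series fields, see \cite[Lemme 4.2]{GL17}.

\begin{prop}\label{permanence}
Let $Y$ be a normal integral $\F_q$-scheme of finite type, $U\subseteq Y$ a dense open subset, and $k\supseteq\F$ an algebraically closed field. Let $\sG$ be a $\phi_k$-equivariant gerbe on $Y_k$, and $e\colon\sG|_{U_k}\to BG$ an equivariant morphism. Then there is a finite extension $L$ of $\F_q(Y)$ such that the pullback of $e$ extends to $Y'_k$, where $Y'$ is the normalization of $Y$ in $L$.
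\end{prop}
\begin{proof}
Fix $y\in Y(\F)$. For an algebraically closed field $\Omega\supseteq\F$, let $Y^\Omega$ be the strict localization of $Y_\Omega$ at $y$, and put $U^\Omega=U\times_YY^\Omega$. This scheme is connected, by normality. Choose $g\in\sG(Y^k)$, and put $T=e(g)$. It is a $G$-torsor on $U^k$. In Steps 1--3 we show that $T$ is pulled back from $U^\F$.

\textbf{Step 1, putting $T$ in a family.} For this purpose we may replace $q$ by a power, and so assume that $y$ is rational. Then $\phi_k$ acts on $Y^k$. Since $\phi_k^*g\cong g$, we have $\phi_k^*T\cong T$.

By spreading out, we find an integral affine $\F_q$-scheme $S$ of finite type, a dominant point $\eta\in S(k)$, an \'etale map $E\to Y\times S$ with a section over $\{y\}\times S$, and a $G$-torsor $\sT$ on $E\times_YU$ which induces $T$. Each $s\in S(\Omega)$ determines, through the section, a map $Y^\Omega\to E$. So it determines a torsor $\sT_s$ on $U^\Omega$. Put $\eta_m=\eta\circ\phi_k^m\in S(k)$. Then
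\begin{equation}\label{graphs}
\sT_{\eta_m}\cong(\phi_k^m)^*T\cong T=\sT_\eta\qquad(m\in\Z).
\end{equation}

\textbf{Step 2, comparing two members of the family.} The scheme $E\times_YE$ is \'etale over $Y\times S\times S$. It has a section $\sigma$ over $\{y\}\times S\times S$. Consider the map $h\colon\sT\times_U\sT\to E\times_YE$, and fix a prime $\ell\ne p$.

Apply Deligne's generic base change theorem \cite[Th.\ finitude, 1.9]{SGA45} over the base $S\times S$. It gives a nonempty connected open subset $O\subseteq S\times S$ over which $h_*\F_\ell$ is constructible and commutes with base change. After shrinking $O$, the sheaf $\sigma^*h_*\F_\ell$ is locally constant on $O$. It is a sheaf of rings with an action of $G\times G$. Its stalk at $(s,s')\in O(\Omega)$ is the ring of $\F_\ell$-valued functions on
\[
\pi_0(\sT_s\times_{U^\Omega}\sT_{s'}).
\]
Hence the isomorphism class of this $(G\times G)$-set does not depend on $(s,s')$.

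The stabilizers of its points are the conjugates of the monodromy group of the torsor $\sT_s\times_{U^\Omega}\sT_{s'}$. So $\sT_s\cong\sT_{s'}$ if and only if some stabilizer lies in the diagonal of $G\times G$. Therefore $\sT_s\cong\sT_{s'}$ holds either for all points of $O$ or for none.

\textbf{Step 3, the Frobenius graphs.} The closure of the set of points $(\eta,\eta_m)$, $m\in\Z$, is stable under the partial Frobenius maps. By Lemma \ref{closed}(2) it is all of $S\times S$. So $O$ contains some $(\eta,\eta_m)$. By \eqref{graphs}, $\sT_s\cong\sT_{s'}$ holds for all points of $O$.

The fibre of $O$ over $\eta$ is a nonempty open subset of $S_k$. It therefore contains a point $s_0\in S(\F)$. Then $T\cong\sT_{s_0}$ on $U^k$, and $\sT_{s_0}$ comes from $U^\F$.

\textbf{Step 4, conclusion.} We return to the original $q$. The function field of $Y^\F$ is algebraic over $\F_q(Y)$. So there is a finite normal extension $L_y$ of $\F_q(Y)$ whose compositum with this field splits $\sT_{s_0}$. Let $Y'$ be the normalization of $Y$ in $L_y$, and $e'$ the pullback of $e$. By normality, $T$ becomes trivial at every point of $Y'_k$ above $y$. By \eqref{criterion}, these points lie in $W(e')$.

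By Lemma \ref{closed}(1), the complement of $W(e')$ is the preimage of a closed subset of $Y'$. The image of this subset in $Y$ is closed and misses $y$. So $e'$ extends over the preimage of an open neighbourhood of $y$. Finitely many such neighbourhoods cover $Y$. Take for $L$ a compositum of the corresponding fields $L_y$.
\end{proof}

\section{Gerbes}

\begin{prop}\label{gerbes}
Let the $X_i$ be affine, and let $\sG$ be a constructible $\Phi$-gerbe on $X$. There are finitely many triples $(f,G,e)$, where $f\colon X''\to X$ is a product of proper, finitely presented maps, $G$ is a finite group, and $e\colon f^*\sG\to BG$ is a morphism of $\Phi$-sheaves, with the following property. Every geometric point of $X$ lifts, for one of the triples, to a point of $X''$ at which $e$ is an equivalence.
\end{prop}
\begin{proof}
The assertion is stable under base change. So we may assume that the $X_i$ are of finite type. Consider one of the products $S'\to S$ of Lemma \ref{strata}, with an equivalence $e\colon\sG|_{S'}\simeq BG$. Let $X_i'$ be the normalization of $\overline{S_i}$ in $S_i'$. It suffices to find alterations $X_i''\to X_i'$ such that $e$ extends to $X''=\prod X_i''$.

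\textbf{Step 1, choosing the alterations.} Fix $i$ and a generic point of $\prod_{a\ne i}X_a'$. Let $k$ be an algebraic closure of its residue field. The pullbacks of $\sG$ and $e$ to $(X_i')_k$ are $\phi_i$-equivariant, hence $\phi_k$-equivariant. So Proposition \ref{permanence} applies. Let $L_i$ be a finite extension of $\F_q(X_i')$ which works for all the finitely many generic points.

By de Jong's theorem \cite{dJ96}, there is an alteration $X_i''\to X_i'$ with $X_i''$ smooth and with function field containing $L_i$. Let $S''\subseteq X''$ be the preimage of $S'$. Let $W\supseteq S''$ be the open subset of $X''$ to which $e$ extends.

\textbf{Step 2, points of codimension one.} Let $\xi\in X''\setminus S''$ have codimension one. For some $i$, it lies over a generic point of $\prod_{a\ne i}X_a''$. Let $k$ be an algebraic closure of the residue field of that point. It is also an algebraic closure of the residue field of a generic point of $\prod_{a\ne i}X_a'$. Thus $e$ extends to $(X_i'')_k$, by the choice of $L_i$.

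The image of $(X_i'')_k\to X''$ contains $\xi$. This map is pro-\'etale up to a universal homeomorphism. So $\xi\in W$ by \eqref{criterion}.

\textbf{Step 3, purity.} Let $w$ be a geometric point of $X''$, and let $g\in\sG(X''_{(w)})$. The torsor $e(g)$ is defined on the preimage of $W$ in the regular scheme $X''_{(w)}$. By Step 2, the complement of this preimage has codimension at least two. By Zariski--Nagata purity, $e(g)$ extends to $X''_{(w)}$ and is therefore trivial. So $W=X''$ by \eqref{criterion}.
\end{proof}

\begin{thm}\label{local}
If the factors are strictly local, then every $F\in\Cons(X/\Phi)$ is good.
\end{thm}
\begin{proof}
\textbf{Step 1, every constructible $\Phi$-gerbe $\sG$ has a section on $X/\Phi$.} Take the triples of Proposition \ref{gerbes}, and put $F'=\prod f_*BG$. The induced morphism $\sG\to F'$ is faithful, as one checks on stalks. By Lemma \ref{push}(2), $F'$ is good. So the image in $F'_z$ of an object of $\sG_z$ extends to a section $t\in\Gamma(X/\Phi,F')$.

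The fibre $Q$ of $\sG\to F'$ over $t$ is a $\Phi$-sheaf of sets, and $Q_z\ne\emptyset$. \'Etale locally on $X$ the gerbe $\sG$ has an object $g$, and then
\[
Q\cong\Bigl(\prod f_*\Isom(e(g),t)\Bigr)\Big/\Aut(g).
\]
Proper direct images of constructible sheaves of sets are constructible \cite[XIV, 1.1]{SGA4}. So $Q$ is constructible. By Proposition \ref{sets} it has a section on $X/\Phi$, and hence so does $\sG$.

\textbf{Step 2, $F$ is $1$-truncated.} The functor $\Gamma(X/\Phi,F)\to F_z$ is fully faithful, by Proposition \ref{sets} applied to sheaves of isomorphisms. Let $a\in F_z$. By the same proposition, the class of $a$ extends to a section of $\tau_{\le0}F$ on $X/\Phi$. The preimage of this section in $F$ is a constructible $\Phi$-gerbe. By Step 1 it has a section, and the germ of this section is isomorphic to $a$.

\textbf{Step 3, $F$ is $m$-truncated with $m\ge2$.} By induction $\tau_{\le m-1}F$ is good. So it suffices to show that the fibre $F_t$ of $F$ over each $t\in\Gamma(X/\Phi,\tau_{\le m-1}F)$ is good. This fibre is an $m$-gerbe banded by a constructible $\Phi$-sheaf of abelian groups $A$. It is classified by an element of $H^{m+1}(X/\Phi,A)$ \cite[\S7.2.2]{HTT}. This group vanishes by Proposition \ref{sets}, so $F_t\simeq K(A,m)$. By the same proposition, $\Gamma(X/\Phi,F_t)\simeq K(A_z,m)$.
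\end{proof}

\section{Drinfeld's lemma}\label{sec:main}

Let the $X_i$ be qcqs, and put $P=\prod X_{i,\et}$, the product of $\infty$-topoi. An object of $P$ is a functor $E(U_1,\dots,U_n)$ of qcqs \'etale $X_i$-schemes $U_i$ which is a sheaf in each variable. It is \emph{constructible} if it is truncated and satisfies the following condition. Each $X_i$ has a finite stratification by constructible locally closed subsets such that, for every tuple of strata $(S_i)$, the pullback of $E$ to $\prod S_{i,\et}$ is locally constant with $\pi$-finite values.

Each $U=\prod U_i$ carries partial Frobenius maps. This defines a morphism $u\colon X/\Phi\to P$, compatible with products of maps, such that
\[
(u_*F)(U_1,\dots,U_n)=\Gamma(U/\Phi,F).
\]
The functor in Theorem \ref{main} is $u^*$. It clearly preserves constructibility.

For a tuple $x=(x_i)$ of geometric points, put $E_x=\varinjlim E(U_1,\dots,U_n)$, where $U_i$ runs over the \'etale neighbourhoods of $x_i$. If $z$ is a geometric point of $X$ with images $x_i$, then $(u^*E)_z=E_x$. Every tuple arises from some $z$.

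\begin{lem}\label{stalks}
Consider a morphism between functors of $(U_1,\dots,U_n)$ which are sheaves in each variable. Suppose that they take values in $m$-truncated spaces for a fixed $m$, or in complexes which are uniformly bounded below. If the morphism is an equivalence at every tuple $x$, then it is an equivalence.
\end{lem}
\begin{proof}
On a site of qcqs objects, filtered colimits preserve the sheaf condition for such values. So the stalks taken in some of the variables are sheaves in the others. Now use induction on $n$, together with the case $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1, the counit.} Let $F\in\Cons(X/\Phi)$. By spreading out, $(u_*F)_x$ is the space of equivariant sections of $F$ on $\prod X_{i,(x_i)}$. By Theorem \ref{local}, the map $(u_*F)_x\to F_z$ is an equivalence. This map is the stalk at $z$ of the counit $u^*u_*F\to F$. Both sheaves are truncated, so the counit is an equivalence.

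\textbf{Step 2, full faithfulness.} Let $E\in P$ be truncated, with $u^*E$ constructible. The composite $E_x\to(u_*u^*E)_x\to(u^*E)_z=E_x$ is the identity. Its second arrow is an equivalence by Step 1. By Lemma \ref{stalks}, $E\simeq u_*u^*E$. So $u^*$ is fully faithful on such objects.

\textbf{Step 3, essential surjectivity.} It remains to show that $E=u_*F$ is constructible. Spread out $F$, apply Lemma \ref{strata}, and refine. We obtain stratifications of the $X_i$ such that every tuple of strata $(S_i)$ has finite \'etale surjections $S_i'\to S_i$ with $F|_{S'}$ constant, say with value $K$. The pullback of $E$ to $\prod S'_{i,\et}$ and the constant sheaf $K$ have equivalent images under $u^*$. They are therefore equivalent, by Step 2 applied to $S'$. So $E$ is constructible.

\textbf{Step 4, stacks.} For algebraic stacks $\sX_i$, the two sides are by definition the limits of $\Cons(\prod S_{i,\et})$ and of $\Cons((\prod S_i)/\Phi)$ over all tuples of affine schemes $S_i\to\sX_i$. The equivalence passes to the limit.
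\end{proof}

\begin{rmk}
Finiteness of the stalks cannot be dropped. For $X_1=X_2=\Spec\F_q$, the topos $X/\Phi$ classifies the group $\widehat\Z\times\Z$, while $P$ classifies $\widehat\Z\times\widehat\Z$. So $H^1(X/\Phi,\Z)=\Z$, but $H^1(P,\Z)=0$.
\end{rmk}

The profinite spaces $\hP(\sX)$ and $\hP(\sX/\Phi)$ are defined by the left exact functors $K\mapsto\Gamma(\sX,K)$ and $K\mapsto\Gamma(\sX,K)^{hG_0}$ on $\pi$-finite spaces.

\begin{proof}[Proof of Theorem \ref{homotopy}]
Fix an $m$-truncated $\pi$-finite space $K$. We must show that
\begin{equation}\label{shape}
\Map\Bigl(\prod\hP(\sX_i),K\Bigr)\longrightarrow\Gamma(\sX,K)^{hG_0}
\end{equation}
is an equivalence. Fix $i$, and write $\prod_{a\ne i}\hP(\sX_a)$ as a cofiltered limit of $\pi$-finite spaces $Q_b$. The left side of \eqref{shape} is then $\varinjlim_b\Gamma(\sX_i,\Map(Q_b,K))$, a filtered colimit of $m$-truncated spaces. As a functor of the qcqs stack $\sX_i$, it therefore satisfies descent for smooth hypercoverings. It also takes cofiltered limits of affine schemes to colimits. The right side has the same two properties.

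A qcqs stack has a smooth hypercovering by affine schemes. So we may assume that all $\sX_i$ are affine schemes. By Lemma \ref{stalks} we may then assume that they are strictly local. In that case both sides are $K$, by Proposition \ref{constant}.
\end{proof}

In Theorem \ref{derived}, $\Dc$ consists of the complexes which are locally constant and perfect along a stratification, and $\Dc(X/\Phi,\Lambda)=\Dc(X,\Lambda)^{hG_0}$. The tensor product is that of idempotent complete stable $\infty$-categories.

\begin{proof}[Proof of Theorem \ref{derived}]
Schemes $Y$ of finite type over $\F_q$ have finite cohomological dimension for torsion sheaves. So $\Dc(Y,\Lambda)$ is the category of compact objects of $D(Y,\Lambda)$. It is generated by the objects $j_!\Lambda$, for $j\colon U\to Y$ \'etale with $U$ affine \cite[\S6.4]{BS15}. Since $BG_0$ is a finite complex, the objects of $\Dc(X/\Phi,\Lambda)$ are compact in $D(X,\Lambda)^{hG_0}$.

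For such an object $N$, Proposition \ref{sets} and truncation give
\begin{equation}\label{abelianlocal}
\varinjlim R\Gamma(U/\Phi,N)\xrightarrow{\ \simeq\ }N_z.
\end{equation}
Here $U=\prod U_i$, and $U_i$ runs over the affine \'etale neighbourhoods of the image of $z$ in $X_i$. Both sides commute with colimits in $N$. So \eqref{abelianlocal} holds on the localizing subcategory generated by $\Dc(X/\Phi,\Lambda)$.

\textbf{Step 1, full faithfulness.} Testing on generators, we must show for $N_i\in\Dc(X_i,\Lambda)$ that
\[
R\Gamma(U_1,N_1)\otimes^L_\Lambda\dots\otimes^L_\Lambda R\Gamma(U_n,N_n)\longrightarrow R\Gamma(U/\Phi,N_1\boxtimes\dots\boxtimes N_n)
\]
is an isomorphism. By finite cohomological dimension, $R\Gamma(U_i,N_i)\otimes^L_\Lambda L\simeq R\Gamma(U_i,N_i\otimes^L_\Lambda L)$ for every complex $L$ of $\Lambda$-modules. So the left side is a sheaf in each variable. It is uniformly bounded below, because the $N_i$ have finite Tor-amplitude. The right side has the same properties. At each tuple $x$ the map is an isomorphism by \eqref{abelianlocal}. Lemma \ref{stalks} applies.

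\textbf{Step 2, essential surjectivity.} Let $\mathcal S\subseteq D(X,\Lambda)^{hG_0}$ be the localizing subcategory generated by the objects $j_{1!}\Lambda\boxtimes\dots\boxtimes j_{n!}\Lambda$. For $M\in\Dc(X/\Phi,\Lambda)$, let $T$ be the cone of the universal map to $M$ from an object of $\mathcal S$. Then $R\Gamma(U/\Phi,T)=0$ for all products $U$ of affine \'etale $X_i$-schemes. By \eqref{abelianlocal}, all stalks of $T$ vanish. So $M\in\mathcal S$. Being compact, $M$ lies in the thick subcategory generated by these exterior products.
\end{proof}

\section{Weil motives}\label{sec:motives}

Let the $X_i$ be separated and of finite type. Put $Y=X_\F$, with structure map $a\colon Y\to\Spec\F$. The $n$ partial Frobenius maps act $\F$-linearly on $Y$. So $\Z^n$ acts on the $\infty$-category $\DM(Y)$ of motives with rational coefficients \cite{CD19}. A \emph{constructible Weil motive} is a homotopy fixed point whose underlying motive is constructible.

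By an exterior product we mean $A_1\boxtimes\dots\boxtimes A_n$, with $A_i$ a constructible motive on $X_{i,\F}$. These objects are compact. So every $M\in\DM(Y)$ receives a universal map $M^{\mathrm{spl}}\to M$ from a split motive. By universality, $M^{\mathrm{spl}}$ inherits any Weil structure on $M$.

Fix $\ell\ne p$. The $\ell$-adic realization commutes with the six operations on constructible motives \cite[\S7.2]{CD16}. We extend it by colimits to a functor $\rho\colon\DM(Y)\to\operatorname{Ind}D^b_c(Y,\overline\Q_\ell)$.

\begin{proof}[Proof of Theorem \ref{motives}]
Let $\mathcal S$ be the localizing subcategory generated by the realizations of exterior products.

\textbf{Step 1, $\rho M$ lies in $\mathcal S$.} Constructible motives on a separated $\F$-scheme of finite type are generated by the objects $f_*\Q(m)$, with $f$ projective and with smooth source \cite[Corollary 4.4.3]{CD19}. By the decomposition theorem \cite{BBD}, each simple perverse constituent $V$ of $\rho M$ is therefore a direct summand of $\rho B$ for some constructible motive $B$.

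By the $\ell$-adic K\"unneth theorem of \cite{HRS}, the Weil sheaf $\rho M$ lies in the thick subcategory generated by exterior products of constructible complexes. Hence $V=V_1\boxtimes\dots\boxtimes V_n$ with $V_i$ simple perverse. Restrict $B$ to a slice isomorphic to $X_{i,\F}$, chosen through closed points at which the other $V_j$ have nonzero stalks. This shows that a shift of $V_i$ is a summand of the realization of a constructible motive on $X_{i,\F}$. Thus $V\in\mathcal S$, and so $\rho M\in\mathcal S$.

\textbf{Step 2, the cone.} Let $T$ be the cone of $M^{\mathrm{spl}}\to M$. By Step 1, $\rho T\in\mathcal S$.

Let $A$ be an exterior product. For each constructible $B\in\DM(\F)$, the motive $a^*B\otimes A$ is again an exterior product, so it has no nonzero maps to shifts of $T$. By adjunction, $a_*\underline{\mathrm{Hom}}(A,T)=0$. The functor $a_*\underline{\mathrm{Hom}}(A,-)$ commutes with colimits, and it commutes with $\rho$ on constructible motives. So it commutes with $\rho$ on $T$, and $R\mathrm{Hom}(\rho A,\rho T)=0$.

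Thus $\rho T$ lies in $\mathcal S$ and is right orthogonal to $\mathcal S$. Hence $\rho T=0$.
\end{proof}

\begin{rmk}
If $\rho$ is conservative on $\DM(Y)$, then $T=0$. By compactness, $M$ is then obtained from finitely many exterior products by shifts, cones and direct summands. Whether $T$ vanishes unconditionally is left open.
\end{rmk}

\begin{thebibliography}{SGA4$\frac12$}
\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BGH]{BGH} C.~Barwick, S.~Glasman, P.~Haine, \emph{Exodromy}, arXiv:1807.03281.
\bibitem[BS15]{BS15} B.~Bhatt, P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque 369 (2015).
\bibitem[CD16]{CD16} D.-C.~Cisinski, F.~D\'eglise, \emph{\'Etale motives}, Compos. Math. 152 (2016).
\bibitem[CD19]{CD19} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
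\bibitem[dJ96]{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
\bibitem[Dri80]{Dri80} V.~Drinfeld, \emph{Langlands' conjecture for $GL(2)$ over functional fields}, Proc. ICM (Helsinki, 1978), 1980.
\bibitem[Gir71]{Gir71} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.
\bibitem[GL17]{GL17} A.~Genestier, V.~Lafforgue, \emph{Chtoucas restreints pour les groupes r\'eductifs et param\'etrisation de Langlands locale}, arXiv:1709.00978.
\bibitem[HHW]{HHW} P.~Haine, T.~Holzschuh, S.~Wolf, \emph{Nonabelian basechange theorems \& \'etale homotopy theory}, arXiv:2304.00938.
\bibitem[HRS]{HRS} T.~Hemo, T.~Richarz, J.~Scholbach, \emph{A categorical K\"unneth formula for constructible Weil sheaves}, arXiv:2012.02853.
\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, 2009.
\bibitem[Ked17]{Ked17} K.~Kedlaya, \emph{Sheaves, stacks, and shtukas}, Arizona Winter School notes, 2017.
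\bibitem[Ked22]{Ked22} K.~Kedlaya, \emph{Drinfeld's lemma for $F$-isocrystals, I}, arXiv:2210.14866.
\bibitem[KX22]{KX22} K.~Kedlaya, D.~Xu, \emph{Drinfeld's lemma for $F$-isocrystals, II: Tannakian approach}, arXiv:2210.14872.
\bibitem[Lau04]{Lau04} E.~Lau, \emph{On generalised $\mathcal D$-shtukas}, thesis, Bonn, 2004.
\bibitem[RS24]{RS24} T.~Richarz, J.~Scholbach, \emph{Frobenius rigidity in $\mathbb A^1$-homotopy theory}, arXiv:2403.00373.
\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.
\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224.
\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305.
\bibitem[SGA4$\frac12$]{SGA45} P.~Deligne, \emph{Cohomologie \'etale}, Lecture Notes in Math. 569.
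\bibitem[SW20]{SW20} P.~Scholze, J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies 207, 2020.
\bibitem[Zha24]{Zha24} L.~Zhang, \emph{Drinfeld's lemma for algebraic stacks}, arXiv:2408.02991.
\end{thebibliography}
\end{document}
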